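\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{ytableau}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\qed{\hfill \rule{4pt}{7pt}\medskip}
\def\pf{\noindent {\it Proof.} }
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf On the Sizes of $(s,s+1,s+2)$-Core Partitions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Yang, Zhong and Zhou proved three conjectures of Amdeberhan on the number, the maximum size and the average size of $(s,s+1,s+2)$-core partitions. We give a short proof of their results, including the description of the largest cores. A core is encoded by a cyclic word in the letters $1,0,-1$, and its size is a sum of triangular numbers. The maximum is found by merging two adjacent letters, and the average by permuting the letters at random. The argument also shows that the cores with $k$ corners have average size $k(s+1)(s+2)/12$.
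\end{abstract}

\noindent {\bf Keywords}: core partition, hook length, $\beta$-set, Motzkin path, cycle lemma

\noindent {\bf AMS Subject Classifications}: 05A15, 05A17, 05A19

\section{Introduction}

This paper gives a short and elementary proof of the three theorems of Yang, Zhong and Zhou \cite{YZZ} on $(s,s+1,s+2)$-core partitions.

We identify a partition $\lambda$ with its Young diagram and write $|\lambda|$ for its size, that is, its number of boxes. The empty partition is allowed. The hook length of a box is one more than the number of boxes to its right in its row or below it in its column. We call $\lambda$ a $t$-core if $t$ divides none of its hook lengths, and an $(a_1,\ldots,a_r)$-core if it is an $a_i$-core for every $i$. The hook lengths in the first column form the $\beta$-set $\beta(\lambda)$. Figure \ref{fig} shows a $(5,6,7)$-core with $\beta$-set $\{2,3,4,9\}$.

\begin{figure}[h]
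\begin{center}
\begin{ytableau}
9&8&4&3&2&1\\
4&3\\
3&2\\
2&1
\end{ytableau}
\end{center}
\caption{The hook lengths of $\lambda=(6,2,2,2)$.}
\label{fig}
\end{figure}

We need only two classical facts about $\beta$-sets, see \cite[Section 2.7]{JK}.
\begin{itemize}
\item[(A)] Every finite set of positive integers is the $\beta$-set of exactly one partition.
\item[(B)] The boxes of $\lambda$ are in bijection with the pairs of integers $(x,y)$ such that $x>y\geq 0$, $x\in\beta(\lambda)$ and $y\notin\beta(\lambda)$. The box corresponding to $(x,y)$ has hook length $x-y$.
\end{itemize}

For coprime $s$ and $t$, the $(s,t)$-cores were counted by Anderson \cite{Anderson}, and their maximum size was found by Olsson and Stanton \cite{OS}. Their average size was determined by Stanley and Zanello \cite{SZ} for $t=s+1$ and by Johnson \cite{Johnson} in general. For three consecutive integers, Amdeberhan \cite{Amdeberhan} conjectured the formulas for $r(s)$, $l(s)$ and $h(s)$ below, and the following three theorems were proved in \cite{YZZ}. Here $s$ is a positive integer and $C_k=\frac{1}{k+1}\binom{2k}{k}$.

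\begin{thm}\label{thm:number}
The number of $(s,s+1,s+2)$-cores is
\[
r(s)=\sum_{k\geq 0}\binom{s}{2k}C_k.
\]
\end{thm}

Let $\kappa_s$ be the partition whose $\beta$-set consists of the positive integers that are not nonnegative integer combinations of $s$, $s+1$ and $s+2$.

\begin{thm}\label{thm:max}
The maximum size of an $(s,s+1,s+2)$-core is
\[
l(s)=\begin{cases}
m\binom{m+1}{3}, & \text{if } s=2m-1,\\[4pt]
(m+1)\binom{m+1}{3}+\binom{m+2}{3}, & \text{if } s=2m.
\end{cases}
\]
For even $s$, it is attained only by $\kappa_s$, which is self-conjugate. For odd $s\geq 3$, it is attained by exactly two cores, namely $\kappa_s$ and its conjugate.
\end{thm}

\begin{thm}\label{thm:sum}
The sizes of all $(s,s+1,s+2)$-cores add up to
\[
h(s)=\sum_{j=0}^{s-2}\binom{j+3}{3}\sum_{i=0}^{\lfloor j/2\rfloor}\binom{j}{2i}C_i.
\]
Moreover, $\sum_{s\geq 1}h(s)x^s=x^2(1-2x-3x^2)^{-5/2}$.
\end{thm}

The formulas for $r(s)$ and $l(s)$ were obtained independently by Amdeberhan and Leven \cite{AL}, who arrive at $l(s)$ by evaluating $|\kappa_s|$. The main difficulty in Theorem \ref{thm:max} is to show that no core is larger, since enlarging the $\beta$-set may decrease the size. In \cite{YZZ} this is done by exchange arguments on order ideals, which leave a two-parameter family of candidates whose sizes are then compared. Xiong \cite{Xiong} treats $(s,s+1,\ldots,s+p)$-cores by a longer sequence of exchanges. The only proof of Theorem \ref{thm:sum} known to us is the one in \cite{YZZ}. It solves three coupled recurrences by generating functions and then applies Zeilberger's algorithm.

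Our starting point is known. The encoding by Motzkin paths in Section 2 is the case $d=1$ of the bijection of Cho, Huh and Sohn \cite{CHS} for $(s,s+d,s+2d)$-cores, see also \cite{AL}. Wang \cite{Wang} and Baek, Nam and Yu \cite{BNY} counted these cores by cyclic shifts as well. We include this material to keep the paper self-contained.

The simplification lies in Theorems \ref{thm:max} and \ref{thm:sum}, both of which we read off from one rotation-invariant formula for the size. This formula is a version of the quadratic form of Garvan, Kim and Stanton \cite{GKS}, compare Thiel and Williams \cite{TW}. The maximum follows by induction from the fact that a Motzkin path of length $2m$ has height at most $\min(i,2m-i)$ after $i$ steps. The induction deletes a runner of the abacus, an operation used for a different purpose by Berg, Jones and Vazirani \cite{BJV}. The average follows from the correlation of two letters in a random word. The idea of averaging a rotation-invariant size over all words is due to Johnson \cite{Johnson}, and was developed for $(s,t)$-cores by Wang \cite{Wang} and Even-Zohar \cite{EZ}.

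\section{Proof of Theorem \ref{thm:number}}

In this section, we encode $(s,s+1,s+2)$-cores by words and count them. Throughout the paper, $n=s+1$.

A Motzkin path of length $s$ is a sequence $(c_0,c_1,\ldots,c_s)$ of nonnegative integers with $c_0=c_s=0$ and $|c_i-c_{i-1}|\leq 1$ for $1\leq i\leq s$.

\begin{lem}\label{lem:path}
The equation
\begin{equation}\label{eq:beta}
\beta(\lambda)=\{\,i+rn \mid 0\leq i\leq s,\ 0\leq r<c_i\,\}
\end{equation}
defines a bijection between $(s,s+1,s+2)$-cores $\lambda$ and Motzkin paths $(c_0,\ldots,c_s)$.
\end{lem}

\pf
By (B), $\lambda$ is a $t$-core if and only if $x-t\in\beta(\lambda)$ whenever $x\in\beta(\lambda)$ and $x\geq t$. So by (A), the $n$-cores correspond through \eqref{eq:beta} to the sequences of nonnegative integers $(c_0,\ldots,c_s)$ with $c_0=0$. Now
\[
(i+rn)-(n\pm1)=(i\mp1)+(r-1)n.
\]
Hence an $n$-core is an $(n+1)$-core exactly when $c_{i-1}\geq c_i-1$ for $1\leq i\leq s$. It is an $(n-1)$-core exactly when $s\notin\beta(\lambda)$, that is, $c_s=0$, and $c_{i+1}\geq c_i-1$ for $0\leq i<s$.
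\qed

For $s\geq0$, let $W_s$ be the set of words $z=z_1z_2\cdots z_n$ in the letters
\[
U=1,\qquad F=0,\qquad D=-1
\]
whose sum is $-1$. Put $c_i=z_1+\cdots+z_i$, so that $c_0=0$ and $c_n=-1$. We call $z$ a Motzkin word if $c_0,\ldots,c_s\geq0$. This forces $c_s=0$ and $z_n=D$, so a Motzkin word lists the steps of a Motzkin path followed by one extra $D$. Thus the cores correspond to the Motzkin words in $W_s$. For example, the core in Figure \ref{fig} has path $(0,0,1,2,1,0)$ and word $FUUDDD$.

The next statement is the cycle lemma of Dvoretzky and Motzkin \cite{DM}.

\begin{lem}\label{lem:cycle}
For each $z\in W_s$, there is exactly one $j\in\{1,\ldots,n\}$ such that the rotation $z_{j+1}\cdots z_nz_1\cdots z_j$ is a Motzkin word. Consequently, the $n$ rotations of all Motzkin words list each word of $W_s$ exactly once.
\end{lem}

\pf
The proper partial sums of this rotation are $c_i-c_j$ for $j<i\leq n$ and $c_i-c_j-1$ for $1\leq i<j$. They are all nonnegative if and only if $c_j$ is the first occurrence of the minimum in $c_1,\ldots,c_n$.
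\qed

\noindent{\it Proof of Theorem \ref{thm:number}.}
A word in $W_s$ with $k$ letters $U$ has $k+1$ letters $D$ and $s-2k$ letters $F$. By Lemma \ref{lem:cycle}, the number of Motzkin words of this kind is
\begin{equation}\label{eq:count}
\frac1n\cdot\frac{n!}{k!\,(k+1)!\,(s-2k)!}=\binom{s}{2k}C_k.
\end{equation}
Summing over $k$ gives the theorem.
\qed

\section{Proof of Theorem \ref{thm:max}}

In this section, we express the size of a core in terms of its word, and we maximize this expression by induction on $s$.

For any integer $x$, let $\Delta(x)=x(x+1)/2$, and note that $\Delta(-1-x)=\Delta(x)$. For $z\in W_s$, define
\[
\sigma(z)=\sum_{0\leq a<b\leq s}\Delta(c_b-c_a),
\qquad
\rho(z)=\sum_{b=0}^{s}\Delta(c_b).
\]
Thus $\rho(z)$ is the contribution to $\sigma(z)$ of the terms with $a=0$.

\begin{lem}\label{lem:size}
The function $\sigma$ is invariant under rotation. If $z$ is the Motzkin word of a core $\lambda$, then $\sigma(z)=|\lambda|$.
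\end{lem}

\pf
Moving $z_1$ to the end replaces $c_0,\ldots,c_s$ by $c_1,\ldots,c_n$, up to a common additive constant. The only effect on $\sigma$ is that $\Delta(c_b-c_0)=\Delta(c_b)$ is replaced by $\Delta(c_n-c_b)=\Delta(-1-c_b)$ for $1\leq b\leq s$. These are equal.

For the second assertion, we sort the pairs $(x,y)$ in (B) by their residues modulo $n$, using \eqref{eq:beta}. The two residues are distinct, say $a<b$. The pairs $(b+rn,\,a+r'n)$ are given by $c_a\leq r'\leq r<c_b$, and the pairs $(a+rn,\,b+r'n)$ by $c_b\leq r'<r<c_a$. If $c_b\geq c_a$, only the first kind occurs, and there are $\binom{c_b-c_a+1}{2}$ pairs. Otherwise only the second kind occurs, and there are $\binom{c_a-c_b}{2}$. In both cases the number is $\Delta(c_b-c_a)$.
\qed

Let $q(m)=1^2+2^2+\cdots+m^2$, with $q(0)=0$.

\begin{lem}\label{lem:fold}
For $z\in W_{2m}$, we have $\rho(z)\leq q(m)$. Equality holds if and only if $z=U^mD^{m+1}$ or $z=D^{m+1}U^m$.
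\end{lem}

\pf
Put $u_i=c_i$ if $c_i\geq0$, and $u_i=-1-c_i$ if $c_i<0$. Then $u_i\geq 0$, $\Delta(u_i)=\Delta(c_i)$, $|u_i-u_{i-1}|\leq1$ and $u_0=u_n=0$. Let $e$ be the first index with $c_e=-1$. Then $u_{e-1}=u_e=0$, so
\[
v=(v_0,\ldots,v_{2m})=(u_e,\ldots,u_{n-1},u_0,\ldots,u_{e-1})
\]
is a Motzkin path. Since $v_i\leq\min(i,2m-i)$, we get
\[
\rho(z)=\sum_{i=0}^{2m}\Delta(v_i)\leq\sum_{j=1}^{m}\big(\Delta(j-1)+\Delta(j)\big)=q(m),
\]
with equality if and only if $v=(0,1,\ldots,m,\ldots,1,0)$. Both words in the statement give this $v$.

Conversely, this $v$ vanishes only at its ends. So $u_0$ is an end of $v$, which means that $e=n$ or $e=1$. If $e=n$, then $(c_0,\ldots,c_{2m})=v$ and $z=U^mD^{m+1}$. If $e=1$, then $(u_1,\ldots,u_n)=v$. As $v$ has no two consecutive zeros, $c_1,\ldots,c_n$ never steps from $-1$ to $0$. Hence $c_i=-1-v_{i-1}$ for $1\leq i\leq n$, and $z=D^{m+1}U^m$.
\qed

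\begin{thm}\label{thm:words}
Let $L_s=\sum_{t=0}^{s}q(\lfloor t/2\rfloor)$. Then $\sigma(z)\leq L_s$ for all $z\in W_s$. For $s=2m$, equality holds exactly for the rotations of $U^mD^{m+1}$. For $s=2m+1$, it holds exactly for the rotations of $FU^mD^{m+1}$ and of $FD^{m+1}U^m$.
\end{thm}

\pf
We use induction on $s$. For $s=0$, the only word is $D$, and $\sigma(D)=0$. Let $s\geq1$. Whenever $z_n+z_1$ is a letter, we may merge the two end letters of $z$ to form
\[
\bar z=z_2\cdots z_{n-1}\,(z_n+z_1)\in W_{s-1}.
\]
The first $s$ partial sums of $\bar z$, starting with the empty one, are $c_1-c_1,\ldots,c_s-c_1$. Therefore
\begin{equation}\label{eq:merge}
\sigma(z)=\rho(z)+\sigma(\bar z).
\end{equation}
By Lemma \ref{lem:size}, we are free to rotate $z$ before applying \eqref{eq:merge}.

\smallskip
\noindent Case 1: $s=2m$. Rotate $z$ into a Motzkin word. Then $z_1\neq D$ and $z_n=D$, so $\bar z$ is defined. By Lemma \ref{lem:fold} and the induction hypothesis,
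\[
\sigma(z)\leq q(m)+L_{s-1}=L_s.
\]
Equality requires $z=U^mD^{m+1}$, since $z_1\neq D$. For this word, $\bar z=U^{m-1}D^mF$ is a rotation of $FU^{m-1}D^m$, so equality does hold.

\smallskip
\noindent Case 2: $s=2m+1$. The word $z$ has even length and odd sum, so it contains an $F$. Rotate it into the form $Fy$ with $y\in W_{2m}$. Then $\bar z=y$ and $\rho(z)=\rho(y)$, so
\[
\sigma(z)=\rho(y)+\sigma(y)\leq q(m)+L_{s-1}=L_s.
\]
Equality requires $y=U^mD^{m+1}$ or $y=D^{m+1}U^m$. Both are rotations of $U^mD^{m+1}$, so equality does hold for them.
\qed

\noindent{\it Proof of Theorem \ref{thm:max}.}
By Lemmas \ref{lem:cycle} and \ref{lem:size} and Theorem \ref{thm:words}, we have $l(s)=L_s$. Since $q(j)=\binom{j+1}{3}+\binom{j+2}{3}$,
\[
L_{2m-1}=2\sum_{j=0}^{m-1}q(j)=2\binom{m+1}{4}+2\binom{m+2}{4}=m\binom{m+1}{3},
\]
and $L_{2m}=L_{2m-1}+q(m)$. These are the stated formulas.

The Motzkin words attaining the maximum are $U^mD^{m+1}$ for $s=2m$, and $U^mFD^{m+1}$ and $FU^mD^{m+1}$ for $s=2m+1$. In each case the first word has path $c_i=\min(i,s-i)$. To see that this is the path of $\kappa_s$, note that the sums of $j$ terms from $\{s,s+1,s+2\}$ fill the interval $[jn-j,\,jn+j]$. For $0\leq i\leq s$ and $r\geq0$, the number $i+rn$ lies in such an interval with $j\leq r$ if and only if $i\leq r$, and in one with $j>r$ if and only if $s-i\leq r$. So it belongs to $\beta(\kappa_s)$ exactly when $r<\min(i,s-i)$.

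Conjugation preserves size and hook lengths, so it permutes the largest cores. This settles the case of even $s$. For $s=2m+1\geq3$, the two words are distinct, and it remains to check that $\kappa_s$ is not self-conjugate. By \eqref{eq:beta}, it has $m(m+1)$ rows and largest hook length $(m+1)(2m-1)$. A self-conjugate partition with that many rows has largest hook length $2m(m+1)-1$, which is greater.
\qed

\section{Proof of Theorem \ref{thm:sum}}

In this section, we find the average size of the cores whose word has a given number $k$ of letters $U$. Theorem \ref{thm:sum} then follows by summing over $k$.

The number $k$ has a simple meaning \cite{CHS}. By (B) and \eqref{eq:beta}, the boxes of hook length $1$ correspond to the indices $i\geq 1$ with $c_i=c_{i-1}+1$, so $k$ is the number of corners of the core. In these terms, \eqref{eq:count} is a result of Huang and Wang \cite{HW}.

\begin{thm}\label{thm:corners}
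For $0\leq k\leq\lfloor s/2\rfloor$, the $(s,s+1,s+2)$-cores with $k$ corners have average size
\[
\frac{k(s+1)(s+2)}{12}.
\]
\end{thm}

\pf
By Lemmas \ref{lem:cycle} and \ref{lem:size}, this average is the expectation of $\sigma(z)$, where $z$ is a uniformly random arrangement of $k$ letters $U$, $k+1$ letters $D$ and $s-2k$ letters $F$. Every such arrangement satisfies
\[
\sum_{i\neq j}z_iz_j=\Big(\sum_i z_i\Big)^2-\sum_i z_i^2=1-(2k+1)=-2k.
\]
By symmetry, $\mathbb E(z_iz_j)=-2k/(n(n-1))$ for all $i\neq j$.

Fix $0\leq a<b\leq s$ and put $d=b-a$. The difference $S=c_b-c_a$ is a sum of $d$ letters, and the other $n-d$ letters have sum $S'=-1-S$. Since $\Delta(S)=-SS'/2$, we find that
\[
\mathbb E\,\Delta(c_b-c_a)=\frac{k\,d(n-d)}{n(n-1)}.
\]
There are $n-d$ pairs $(a,b)$ with $b-a=d$. Hence
\[
\mathbb E\,\sigma(z)=\frac{k}{n(n-1)}\sum_{d=1}^{n-1}d(n-d)^2
=\frac{k}{n(n-1)}\cdot\frac{n^2(n^2-1)}{12}=\frac{kn(n+1)}{12},
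\]
as required.
\qed

For example, the $(4,5,6)$-cores with two corners are $(2,1)$ and $(4,1,1,1)$. Their average size is $5=2\cdot5\cdot6/12$.

\medskip
\noindent{\it Proof of Theorem \ref{thm:sum}.}
By \eqref{eq:count} and Theorem \ref{thm:corners},
\begin{equation}\label{eq:h}
h(s)=\frac{(s+1)(s+2)}{12}\sum_{k\geq1}k\binom{s}{2k}C_k
=\sum_{i\geq0}\binom{2i+3}{3}\binom{s+2}{2i+4}C_i.
\end{equation}
The second equality holds term by term with $k=i+1$. Indeed, both terms are equal to $\frac{(s+2)!}{12\,i!\,(i+2)!\,(s-2i-2)!}$ if $2i+2\leq s$, and both vanish otherwise. The stated formula for $h(s)$ now follows from
\[
\binom{2i+3}{3}\binom{s+2}{2i+4}
=\sum_{j=0}^{s-2}\binom{2i+3}{3}\binom{j+3}{2i+3}
=\sum_{j=0}^{s-2}\binom{j+3}{3}\binom{j}{2i}.
\]
Finally, the binomial series gives $\sum_{i\geq0}\binom{2i+3}{3}C_i\,y^i=(1-4y)^{-5/2}$. So \eqref{eq:h} yields
\[
\sum_{s\geq1}h(s)x^s=\sum_{i\geq0}\binom{2i+3}{3}C_i\,\frac{x^{2i+2}}{(1-x)^{2i+5}}
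=\frac{x^2}{\big((1-x)^2-4x^2\big)^{5/2}},
\]
which is the stated generating function.
\qed

\end{document}
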